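\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools,shuffle}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ibl}{I^{\m}_{\mathrm{bl}}}
\newcommand{\Lsh}{L_B^{\shuffle}}
\newcommand{\bl}{\boldsymbol{l}}

\begin{document}
\title{A converse to the block shuffle identities for multiple zeta values}
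\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Sato proved that motivic multiple zeta values vanish on block shuffle products. For a bounded number of blocks, we turn their theorem into an equivalence for relations of weight $w$ with at most $cw$ terms, and for integer relations whose blocks are longer than a constant times the logarithm of the norm. Both ranges are optimal up to the constants. In block degree $n\ge2$, we show that the relations of polynomial size span, modulo block shuffle relations, a space of dimension of exact order $w^{n-1}$. We settle three conjectures of Hirose and Sato on the completeness of their identities.
\end{abstract}
\maketitle

\section{Introduction}

For positive integers $k_1,\dots,k_r$ with $k_r\ge2$, the series
\[
\zeta(k_1,\dots,k_r)=\sum_{0<m_1<\dots<m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}}
\]
is called a multiple zeta value of weight $k_1+\dots+k_r$. Some of the linear relations among these numbers keep the same length as the weight grows. One example is Hoffman's identity
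\[
\zeta(3,\{2\}^m,1,2)=\zeta(\{2\}^{m+3})+2\zeta(3,3,\{2\}^m).
\]
Another is the cyclic insertion identity
\[
Z(a,b,c)+Z(b,c,a)+Z(c,a,b)=\zeta(\{2\}^{a+b+c+2})
\]
for $Z(a,b,c)=\zeta(\{2\}^a,1,\{2\}^b,3,\{2\}^c)$, conjectured by Borwein, Bradley, Broadhurst and Lison\v{e}k \cite{BBBL}. Charlton \cite{Ch} recognized both as instances of one cyclic symmetry in his block notation. Hirose and Sato \cite{HS} then proved this symmetry as a special case of their block shuffle identity. One is led to ask whether further identities of this kind remain to be found. We shall see that, for motivic multiple zeta values, there are none.

An \emph{index} is a sequence $\bl=(l_1,\dots,l_d)$ of positive integers. It is \emph{even} or \emph{odd} according to the parity of $\sum_i(l_i-1)$, and \emph{admissible} if $l_1,l_d\ge2$. We say that it has $d$ \emph{blocks}, \emph{block degree} $d-1$, and \emph{weight} $l_1+\dots+l_d-2$.

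\begin{defn}[Block notation, \cite{Ch}]
Let $\bl$ be an odd index of weight $w$. There is a unique sequence $a_0=0,a_1,\dots,a_w,a_{w+1}=1$ in $\{0,1\}$ which falls into pieces of lengths $l_1,\dots,l_d$ when it is cut between all equal neighbors. We write $\Ibl(\bl)$ for the shuffle regularized motivic iterated integral $I^\m(a_0;a_1,\dots,a_w;a_{w+1})$ of the forms $dt/(t-a_i)$.
\end{defn}

Let $\X=\Q\langle x_1,x_2,\dots\rangle$ and $x_{\bl}=x_{l_1}\cdots x_{l_d}$. The words with non-empty, non-empty even, and odd indices span subspaces $\X^+$, $\X^+_{\rm ev}$ and $\X_{\rm od}$. The \emph{block shuffle product} is given by $u\diamond1=1\diamond u=u$ and
\begin{equation}\label{eq:diamond}
x_au\diamond x_bv=x_a(u\diamond x_bv)+x_b(x_au\diamond v)-s_{a+b}(u\diamond v),
\end{equation}
where $s_k$ is the linear map with $s_k(x_lu)=x_{l+k}u$ and $s_k(1)=0$. Define linear maps $\Lsh$ and $L_B$ on $\X_{\rm od}$ by $\Lsh(x_{\bl})=\Ibl(\bl)$ and
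\begin{equation}\label{eq:reg}
\sum_{\bl:\,\rm odd}L_B(x_{\bl})X_{\bl}=\Gamma_1(X_1)^{-2}\Bigl(\sum_{\bl:\,\rm odd}\Lsh(x_{\bl})X_{\bl}\Bigr)\Gamma_1(-X_1)^{-2}.
\end{equation}
Here the $X_l$ are non-commuting variables, $X_{\bl}=X_{l_1}\cdots X_{l_d}$, and $\Gamma_1(t)=\exp(\sum_{k\ge2}\zeta^\m(k)(-t)^k/k)$. The two maps agree on admissible indices. Let $\B$ be the span of $\X^+_{\rm ev}\diamond\X_{\rm od}$, the space of \emph{block shuffle relations}.

\begin{thm}[{Block shuffle identity, \cite[Theorem 10]{HS}}]\label{thm:HS}
If $\xi\in\B$, then $L_B(\xi)=0$.
\end{thm}

The converse needs some hypothesis. In block degree $n$ and large weight, the block shuffle relations leave a proportion $1/(n+1)$ of the values independent, while the true proportion is $2^{-n}$. Hirose and Sato proved the converse for \emph{quasi-Hoffman} indices, those with all entries at least $2$ and exactly one even entry \cite[Section 6.1]{HS}. They also made three predictions.

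The first concerns identities valid for all block lengths. Let $y$ be a $\Q$-linear combination of ordered partitions $(S_1,\dots,S_r)$ of $\{1,\dots,d\}$ into non-empty sets. Write $y(\bl)\in\X$ for the result of replacing each set $S$ by the letter with subscript $\sum_{i\in S}l_i$. Define $\diamond$ on sequences of disjoint sets by \eqref{eq:diamond}, with unions in place of sums, and let $L_B$ be zero on even words.

\begin{conjecture}[{\cite[Section 6.1]{HS}}]\label{conj:univ}
If $L_B(y(\bl))=0$ for all $l_1,\dots,l_d\ge2$, then $y$ is a linear combination of products $(S_1,\dots,S_i)\diamond(S_{i+1},\dots,S_r)$ with $0<i<r$.
\end{conjecture}

The case in which all the sets have odd cardinality is proved in \cite{HS}. The second prediction concerns the values $Z(a,b,c)$.

\begin{conjecture}[{\cite[Section 6.2]{HS}}]\label{conj:even}
Every linear relation among $\Ibl(w+2)$ and the values $\Ibl(l_1,l_2,l_3)$ of weight $w$ with $l_1,l_2,l_3$ even lies in $\B$.
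\end{conjecture}

The third concerns the size of the coefficients. Fix $n\ge2$ and let $w\equiv n\pmod2$, so that odd indices of weight $w$ can have block degree $n$. Let $V$ be the $\Q$-vector space of relations among the admissible $\Ibl(\bl)$ of weight $w$ and block degree at most $n$. Put $V_1=V\cap\B$. Let $V(H)$ be spanned by $V_1$ and the relations in $V$ with integer coefficients and Euclidean norm at most $H$.

\begin{conjecture}[{\cite[Section 6.2]{HS}}]\label{conj:small}
For every $\alpha>0$, as $w\to\infty$,
\[
\dim V_1:\dim\bigl(V(w^\alpha)/V_1\bigr):\dim\bigl(V/V(w^\alpha)\bigr)\ \longrightarrow\ \frac n{n+1}:0:\frac1{n+1}-\frac1{2^n}.
\]
\end{conjecture}

Our aim is to strengthen Theorem \ref{thm:HS} to the equivalence
\begin{equation}\label{eq:iff}
L_B(\xi)=0\quad\Longleftrightarrow\quad\xi\in\B
\end{equation}
in ranges that impose no parity conditions on the blocks. Let $\X_{w,d}$ be the span of the $x_{\bl}$ with $\bl$ odd, of weight $w$, and with at most $d$ blocks. Call $\xi\in\X_{w,d}$ \emph{integral} if the coefficients of all words other than $x_{w+2}$ are integers, and let $\|\xi\|$ be the sum of the absolute values of these coefficients. Our main result has three forms.

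\begin{thm}[Converse of the block shuffle identity, first form]\label{thm:first}
For $\xi\in\X_{w,d}$, let $\sigma(\xi)$ be the number of distinct sums $l_i+l_{i+1}+\dots+l_j$, where $i\le j$ and $\bl$ runs over the indices occurring in $\xi$. If
\[
w\ge6d\,2^d\,\sigma(\xi),
\]
then \eqref{eq:iff} holds. In particular, \eqref{eq:iff} holds whenever $\xi$ has at most $w/(3d^2(d+1)2^d)$ terms.
\end{thm}

Here the coefficients are arbitrary, and blocks of length one are allowed. The theorem also covers sets of indices of positive density. For example, if $q\ge7d\,2^d$, then \eqref{eq:iff} holds in every weight for all $\xi\in\X_{w,d}$ whose block lengths are multiples of $q$.

\begin{thm}[Second form]\label{thm:second}
For every $d$ there is a constant $C_d$ such that \eqref{eq:iff} holds, in every weight $w$, for each integral $\xi\in\X_{w,d}$ all of whose blocks have length at least $C_d\log(2+\|\xi\|)$.
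\end{thm}

\begin{thm}[Third form]\label{thm:third}
For every $d$ and $\beta>0$ there is a constant $L$ with the following property. Let $w\ge L$, and let $\xi\in\X_{w,d}$ be integral with $\|\xi\|\le w^\beta$. Suppose that each index in $\xi$ has no entry below $L$ and at most one entry below $\sqrt w$. Then \eqref{eq:iff} holds.
\end{thm}

For $d\ge3$, the linear number of terms in Theorem \ref{thm:first} and the logarithm in Theorem \ref{thm:second} are best possible (Proposition \ref{prop:sharp}). The last two forms determine the order of the middle term in Conjecture \ref{conj:small}.

\begin{thm}\label{thm:dim}
Fix $n\ge2$ and let $w\to\infty$ with $w\equiv n\pmod2$.
\begin{enumerate}
\item Uniformly for $H\ge1$, we have $\dim(V(H)/V_1)=O(w^{n-1}\log(wH))$.
\item For each fixed $\alpha\ge1$, we have $\dim(V(w^\alpha)/V_1)\asymp w^{n-1}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:conj}
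Conjectures \ref{conj:univ}, \ref{conj:even} and \ref{conj:small} hold. Conjecture \ref{conj:small} remains true when $w^\alpha$ is replaced by any $H\ge1$ with $\log H=o(w)$.
\end{thm}

\begin{rem}
We comment on earlier work. The converse for quasi-Hoffman indices in \cite{HS} comes from reducing them to the Hoffman basis by block shuffle relations and applying Brown's theorem \cite{Br}. For general indices there is no such reduction. Keilthy \cite{Ke1} and Charlton and Keilthy \cite{CK} study relations modulo products and lower block degree, and the operators of Section \ref{sec:op} are a form of Keilthy's block graded generators. Hirose \cite{Hi} has shown that the confluence relations generate all motivic relations. That result describes the whole space of relations, whereas we ask which of its elements are short or small.
\end{rem}

The proofs proceed as follows. On the terms with the largest number of blocks, Brown's derivations act by merging two neighboring blocks, with coefficients that are essentially binomial. Given $\xi\notin\B$, we find a derivation after which the leading part is still not a sum of shuffle products, and we repeat this until one block is left. For the first form we merge at the longest block and count sign changes. For the other two we merge at the shortest block. This leads to an identity between exponential functions, which we compare with the fact that a nonzero integer polynomial has Mahler measure at least one.

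Section \ref{sec:cons} derives Conjectures \ref{conj:univ} and \ref{conj:small} and Theorem \ref{thm:dim} from the main theorems. Section \ref{sec:op} introduces the merging operators and proves Conjecture \ref{conj:even}. Sections \ref{sec:first} and \ref{sec:second} prove the main theorems. Section \ref{sec:rem} discusses their optimality and what they leave open.

\section{Consequences of the main theorems}\label{sec:cons}

\subsection{Comparison with the shuffle product}

We pair $\X$ with $\Q\langle X_1,X_2,\dots\rangle$ so that the $x_{\bl}$ and the $X_{\bl}$ are dual bases. Call $\eta\in\X^+$ \emph{decomposable} if it is orthogonal to all Lie polynomials in the $X_l$, and \emph{indecomposable} otherwise. By Ree's theorem \cite[Theorem 3.1]{Re}, the decomposable elements are the linear combinations of ordinary shuffle products $u\shuffle v$ of non-empty words. Decomposability can be tested separately on each multiset of letters.

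We write $[Z_1,\dots,Z_r]=[\cdots[[Z_1,Z_2],Z_3],\dots,Z_r]$. By the Jacobi identity, a Lie monomial is a linear combination of such brackets of the same letters, all beginning with any one prescribed letter of the monomial.

Define a linear map $\Psi:\X\to\X$ by
\[
\Psi(x_{l_1}\cdots x_{l_d})=\sum_{\substack{m_1+\dots+m_r=d\\ m_i\ge1\text{ odd}}}\frac{x_{l_1+\dots+l_{m_1}}\,x_{l_{m_1+1}+\dots+l_{m_1+m_2}}\cdots x_{l_{d-m_r+1}+\dots+l_d}}{m_1\cdots m_r}.
\]
The following isomorphism is due to Keilthy \cite{Ke2}.

\begin{lem}\label{lem:Psi}
The map $\Psi$ is bijective and satisfies $\Psi(u\diamond v)=\Psi(u)\shuffle\Psi(v)$. Hence $\xi\in\X_{\rm od}$ lies in $\B$ if and only if $\Psi(\xi)$ is decomposable. In that case the part of $\xi$ with the largest number of letters is decomposable.
\end{lem}

\begin{proof}
The map $\Psi$ preserves weight and parity, and changes a word only by words with fewer letters. So it is bijective. Put $X=\sum_lX_lt^l$. The coproduct dual to $\diamond$ is multiplicative and sends $X$ to $(X\otimes1+1\otimes X)/(1+X\otimes X)$; see \cite[Section 5.2]{HS}. By the addition formula for $\tanh$, the coefficients of $\operatorname{artanh}X$ are primitive. The automorphism $X\mapsto\operatorname{artanh}X$ therefore carries the coproduct dual to $\shuffle$ to the one dual to $\diamond$. Its transpose is $\Psi$.
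\end{proof}

\subsection{Derivation of Conjecture \ref{conj:univ} from the first form}

We use induction on the largest number $r$ of sets in a partition occurring in $y$. Put $l_i=2^iN$ for $i\ge2$, and choose $l_1\in\{2N,2N+1\}$ so that the words of $y(\bl)$ with $r$ letters are odd. The odd part of $y(\bl)$ is a relation whose number of terms is bounded independently of $N$. By Theorem \ref{thm:first}, it lies in $\B$ when $N$ is large. Its part with $r$ letters is therefore decomposable.

Distinct subsets of $\{1,\dots,d\}$ give distinct letters. Hence the part of $y$ with $r$ sets is a linear combination of shuffles $(S_1,\dots,S_i)\shuffle(S_{i+1},\dots,S_r)$ with $0<i<r$; for $r=1$ this means that it is zero. Subtract the corresponding $\diamond$-products from $y$. This lowers $r$, and it preserves the hypothesis by Theorem \ref{thm:HS}. \qed

\subsection{Derivation of Theorem \ref{thm:dim} and Conjecture \ref{conj:small}}

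We use Siegel's lemma \cite[Lemma 2.9.1]{BG}: a homogeneous system of $M$ linear equations in $N>M$ unknowns, with integer coefficients bounded by $A\ge1$, has a nonzero integer solution with entries bounded by $(NA)^{M/(N-M)}$.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:dim}]
Put $N=\dim(V(H)/V_1)$. Choose integer relations $\xi_1,\dots,\xi_N\in V$ of norm at most $H$ which are independent modulo $V_1$. They involve at most $(w+2)^n$ indices. Suppose that a set of $M<N/2$ indices is given. By Siegel's lemma, some nontrivial integer combination $\xi$ of the $\xi_i$, with multipliers at most $NH$, involves none of these indices. It satisfies
\[
L_B(\xi)=0,\qquad\xi\notin\B,\qquad\|\xi\|\le(w+2)^{3n}H^2.
\]

For (1), take the indices with an entry below $C_{n+1}\log(2+(w+2)^{3n}H^2)$. Their number is $M=O(w^{n-1}\log(wH))$. Theorem \ref{thm:second} rules out such a $\xi$, so $N\le2M$.

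For (2), let $L$ be the constant of Theorem \ref{thm:third} for $d=n+1$ and $\beta=3n+2\alpha+1$. Take the indices with an entry below $L$ or with two entries below $\sqrt w$. Their number is $M=O(w^{n-1})$, and again $N\le2M$ for large $w$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:dim}]
Let $\bl=(l_1,\dots,l_n)$ be an index of weight $w-1$ with all entries at least $2$ and $l_1<l_n$. It is odd, and the number of such indices is $\asymp w^{n-1}$. Let $a_0,\dots,a_w$ be the corresponding sequence. Hoffman's relation \cite{Ho}, which holds motivically (see \cite[Section 5.2]{HS}), reads
\begin{equation}\label{eq:hoffman}
\sum_{p=1}^{w-1}I^\m(0;a_1,\dots,a_{p-1},1,0,a_{p+1},\dots,a_{w-1};1)=0.
\end{equation}
This is an element $\xi_{\bl}\in V$ of norm less than $w$.

The terms with $n+1$ blocks arise by doubling one of the two letters of a consecutive pair $1,0$. The other terms have $n-1$ blocks. A block of length one is created exactly when we double a $1$ that begins a block or a $0$ that ends a block. This happens once at each of the $n-1$ junctions. Thus the terms of $\xi_{\bl}$ with $n+1$ letters that contain $x_1$ add up to
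\[
x_1\shuffle x_{\bl}-x_1x_{\bl}-x_{\bl}x_1.
\]
For a second index $\bl'$ of the same kind, it follows that $\langle\xi_{\bl},[X_1,X_{l'_1},\dots,X_{l'_n}]\rangle$ is $-1$ if $\bl=\bl'$ and $0$ otherwise. By Lemma \ref{lem:Psi}, the $\xi_{\bl}$ are independent modulo $\B$.
\end{proof}

It remains to recall the counts of \cite[Section 6.2]{HS}. Put $g=w^n/n!$. Apart from $O(w^{n-1})$ exceptions, the indices in question have $n+1$ distinct entries greater than $1$, and their number is asymptotic to $g$. On the $(n+1)!$ rearrangements of such an index, the decomposable elements have codimension $n!$. So $\dim V_1\sim\frac n{n+1}g$ by Lemma \ref{lem:Psi}. By Brown's description of the block filtration (see \cite{Br,Ke1}), the values $\zeta^\m(k_1,\dots,k_r)$ with $k_i\in\{2,3\}$ and at most $n$ threes form a basis of the span of the values of block degree at most $n$. So $\dim V\sim(1-2^{-n})g$. Theorem \ref{thm:dim}(1) now gives Conjecture \ref{conj:small} for every $H$ with $\log H=o(w)$.

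\section{Operators that merge two blocks}\label{sec:op}

\subsection{Definition and compatibility with the motivic derivations}

From now on we also write $y_m=x_{m+1}$ and $Y_m=X_{m+1}$, and call $m\ge0$ the \emph{size} of these letters. We put $y_m=0$ for $m<0$. Let $\chi_j\in\{0,1\}$ be the parity of $j$, and set
\[
\kappa_{k,j}=\binom{2k}j\bigl(1-\chi_j4^{-k}\bigr).
\]
Thus $\kappa_{k,j}=\kappa_{k,2k-j}$, and $\kappa_{k,j}=0$ unless $0\le j\le2k$.

\begin{defn}
For $k\ge1$, define a linear map $\partial_k:\X\to\X$ by
\[
\partial_k(y_{m_1}\cdots y_{m_r})=\sum_{i=1}^{r-1}(\kappa_{k,m_i}-\kappa_{k,m_{i+1}})\,y_{m_1}\cdots y_{m_{i-1}}\,y_{m_i+m_{i+1}-2k}\,y_{m_{i+2}}\cdots y_{m_r}.
\]
\end{defn}

The transpose of $\partial_k$ is the derivation $\delta_k$ with
\begin{equation}\label{eq:delta}
\delta_kY_m=\sum_{j=0}^{2k}\kappa_{k,j}[Y_j,Y_{m+2k-j}].
\end{equation}
It preserves Lie polynomials, so $\partial_k$ preserves decomposability.

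We recall some facts from \cite{Br}. A superscript $\mathfrak l$ denotes the class modulo products and $\zeta^\m(2)$. For odd $s\ge3$, the formula
\begin{multline*}
D_sI^\m(a_0;a_1,\dots,a_w;a_{w+1})\\
=\sum_{p=0}^{w-s}I^{\mathfrak l}(a_p;a_{p+1},\dots,a_{p+s};a_{p+s+1})\otimes I^\m(a_0;a_1,\dots,a_p,a_{p+s+1},\dots,a_w;a_{w+1})
\end{multline*}
defines a derivation, and $\zeta^{\mathfrak l}(s)\ne0$. Integrals of positive weight with equal endpoints vanish, and all integrals are invariant under exchanging $0$ and $1$. For $i,j\ge0$ with $i+j=2k+1$ and $k\geq1$, we have
\begin{equation}\label{eq:zagier}
I^{\mathfrak l}_{\rm bl}(i+1,j+1)=2(\kappa_{k,i}-\kappa_{k,j})\,\zeta^{\mathfrak l}(2k+1).
\end{equation}
For even $i\ge2$, this is Zagier's evaluation of $\zeta(\{2\}^a,3,\{2\}^b)$ modulo products, with $i=2a+2$ and $j=2b+1$; see \cite{Za} and \cite[Theorem 4.3]{Br}. For $i=0$ it is \cite[Lemma 3.8]{Br}. For odd $i$ it follows by duality.

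Choose a linear form sending $\zeta^{\mathfrak l}(2k+1)$ to $1/2$, and apply it to the left factor of $D_{2k+1}$. This gives a derivation $\D_k$ of the algebra of motivic multiple zeta values, which lowers the weight by $2k+1$.

\begin{lem}\label{lem:D}
For an odd word $u$ with $r$ letters,
\[
D_{2k+1}\Lsh(u)=2\zeta^{\mathfrak l}(2k+1)\otimes\Lsh(\partial_ku)
\]
up to terms whose right factor has at most $r-3$ blocks. For $r\le3$ the equality is exact.
\end{lem}

\begin{proof}
A subsequence $a_p,\dots,a_{p+2k+2}$ with distinct endpoints has an odd number of pairs of unequal neighbors. It therefore has an odd number of pairs of equal neighbors, and the number of blocks in the right factor drops by this number.

Suppose that the number is one. Then the subsequence lies in two adjacent blocks, of sizes $a$ and $b$ with $a+b\ge2k+1$. These are replaced by one block of size $a+b-2k$. The left factor is \eqref{eq:zagier} with $i\le a$ and $j\le b$. Since $\kappa_{k,j}=\kappa_{k,i-1}$, the sum of $\kappa_{k,i}-\kappa_{k,j}$ over these pairs $(i,j)$ telescopes to $\kappa_{k,a}-\kappa_{k,b}$. If $a+b\le2k$, there is no such subsequence, and the corresponding term of $\partial_ku$ is also zero.
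\end{proof}

\subsection{Reduction to a fixed number of blocks}

We now allow real coefficients. Put $\N_1=0$. For $r\ge2$, let $\N_r$ be the space of real combinations $\eta$ of words with $r$ letters such that $\partial_k\eta\in\N_{r-1}$ for all $k\ge1$. By induction, $\N_r$ contains all decomposable elements with $r$ letters.

\begin{prop}\label{prop:red}
Let $\xi\in\X_{w,d}$ satisfy $L_B(\xi)=0$ and $\xi\notin\B$. Then for some $r$ with $2\le r\le d$, the part $\eta$ of $\Psi(\xi)$ with $r$ letters is an indecomposable element of $\N_r$. If $\xi$ is integral, then $d!\,\eta$ has integer coefficients, and the sum of their absolute values is at most $2^dd!\,\|\xi\|$.
\end{prop}

\begin{proof}
Let $r$ be the largest number for which the part $\eta$ of $\Psi(\xi)$ with $r$ letters is indecomposable. It exists by Lemma \ref{lem:Psi}. Delete the longer words from $\Psi(\xi)$ and apply $\Psi^{-1}$. The result $\xi'$ equals $\eta$ plus shorter words, and $\xi-\xi'\in\B$. So $L_B(\xi')=0$ by Theorem \ref{thm:HS}.

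Let $\D=\D_{k_{r-1}}\cdots\D_{k_1}$. By \eqref{eq:reg}, the difference $L_B(\xi')-\Lsh(\xi')$ is a sum of products $\theta\,\Lsh(u)$, where $\theta$ has some weight $p\ge1$ and $u$ has at most $r-p$ letters. Any $p$ of the derivations $\D_k$ kill $\theta$. By Lemma \ref{lem:D}, any $r-p$ of them kill $\Lsh(u)$. By the Leibniz rule, $\D$ kills the product. Lemma \ref{lem:D} now gives
\[
0=\D\Lsh(\xi')=\Lsh(\partial_{k_{r-1}}\cdots\partial_{k_1}\eta).
\]
The argument on the right is a multiple of one letter $x_l$ with $l$ even, and $\Lsh(x_l)=\pm\zeta^\m(\{2\}^{l/2-1})\ne0$. So the argument vanishes, and $\eta\in\N_r$. In particular $r\ge2$. The last assertion follows from the definition of $\Psi$.
\end{proof}

\begin{example}
Let $\eta=3x_3x_3x_2-x_2x_2x_4$. Then $\partial_1\eta=-\frac32\,x_2\shuffle x_3$, and $\partial_k\eta=0$ for $k\ge2$. Thus $\eta$ is an indecomposable element of $\N_3$. It corresponds to the relation $3\zeta(3,3)+\zeta(1,3,2)\in\Q\pi^6$.
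\end{example}

\subsection{Proof of Conjecture \ref{conj:even}}

Let $\xi$ be such a relation, and let $\eta$ be its part with three letters. These letters have odd sizes. By Lemma \ref{lem:D}, $\Lsh(\partial_k\eta)=0$. The letter $y_0$ does not occur in $\partial_k\eta$, so all its indices are quasi-Hoffman. By the converse for those indices \cite[Section 6.1]{HS}, $\partial_k\eta$ is decomposable.

Let $h$ be even, $b$ odd, and $2\le2k\le h$. Pair $\partial_k\eta$ with $[Y_{h-2k},Y_b]$ and use \eqref{eq:delta}. The terms in which $\delta_k$ acts on $Y_b$ contain a letter of even size and contribute nothing. Hence
\[
\sum_{j\text{ odd},\ j<2k}\kappa_{k,j}\,\langle\eta,[Y_j,Y_{h-j},Y_b]\rangle=0\qquad(1\le k\le h/2).
\]
This system is triangular with diagonal entries $\kappa_{k,2k-1}\ne0$. So $\eta$ is decomposable. Then $\xi$ is congruent modulo $\B$ to a multiple of $x_{w+2}$. This multiple is zero, by Theorem \ref{thm:HS} and $\Ibl(w+2)\ne0$. \qed

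\section{Proof of the first form}\label{sec:first}

The following lemma is a version of the classical Rolle argument for Birkhoff interpolation. See \cite{AS}, and \cite{GK} for its use in bounding the number of terms of an identity.

\begin{lem}\label{lem:rolle}
Let $A\subset\R\times\Z_{\ge0}$ be finite and non-empty, and let
\[
\lambda(f)=\sum_{(z,j)\in A}a_{z,j}f^{(j)}(z)
\]
with nonzero real $a_{z,j}$. Let $j_0$ be the least order of derivative that occurs. If $\lambda$ vanishes on all polynomials of degree less than $N$, then $N-j_0<2|A|$.
\end{lem}

\begin{proof}
We may assume $N>j_0$. For a finite signed measure $\mu$ on $\R$, let $v(\mu)$ be the supremum of the number of disjoint intervals $J_1<J_2<\cdots$ whose masses are nonzero and alternate in sign.

Adding a point mass raises $v$ by at most $2$. Indeed, from an alternating family for the new measure we can remove the interval containing the point and one of its neighbors.

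Next let $\mu\ne0$ have compact support and total mass zero. Put $g(z)=-\mu((-\infty,z])$ and $\mu^\flat=g\,dz$. Then $\mu^\flat$ is nonzero, has compact support, and satisfies $\int f\,d\mu=\int f'\,d\mu^\flat$. Moreover $v(\mu^\flat)\le v(\mu)-1$. To see this, note that $u\ge1$ points at which $g$ has strictly alternating signs divide $\R$ into $u+1$ intervals whose $\mu$-masses alternate.

Put $\alpha_j=\sum_za_{z,j}\delta_z$, where $\delta_z$ is the unit mass at $z$. Define $\mu_{j_0}=\alpha_{j_0}$ and $\mu_{j+1}=\mu_j^\flat+\alpha_{j+1}$. By induction on $j<N$, the measure $\mu_j$ is nonzero, has compact support, and satisfies
\[
\lambda(f)=\int f^{(j)}d\mu_j+\sum_{i>j}\int f^{(i)}d\alpha_i.
\]
Here the choice $f=z^j$ shows that $\mu_j$ has mass zero, so that $\mu_j^\flat$ is defined. The next measure is nonzero because point masses cannot cancel a density. The two inequalities for $v$ now give $1\le v(\mu_{N-1}^\flat)\le2|A|-(N-j_0)$.
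\end{proof}

Say that $\eta$ \emph{detects} the size $a$ if it pairs nontrivially with a Lie monomial containing $Y_a$.

\begin{prop}\label{prop:step}
Let $\eta$ be a combination of words with $r\ge2$ letters, in which at most $\nu$ distinct letters occur. If $\eta$ detects a size $a\ge11\nu$, then for some $k\ge1$ the element $\partial_k\eta$ detects a size at least $a-11\nu$.
\end{prop}

\begin{proof}
We may take $a$ to be the largest detected size. Then there are $b\le a$ and $m_3,\dots,m_r$ such that, with $h=a+b$ and
\[
c_j=\langle\eta,[Y_j,Y_{h-j},Y_{m_3},\dots,Y_{m_r}]\rangle\qquad(0\le j\le h),
\]
we have $c_b\ne0$. For $2\le2k\le h$, formula \eqref{eq:delta} gives
\begin{equation}\label{eq:line}
\langle\partial_k\eta,[Y_{h-2k},Y_{m_3},\dots,Y_{m_r}]\rangle=\sum_j\kappa_{k,j}c_j+e_k,
\end{equation}
where $e_k$ collects the terms in which $\delta_k$ acts on some $Y_{m_i}$. If $c_j\ne0$, then $y_j$ occurs in $\eta$. If $e_k\ne0$, then $y_{h-2k}$ occurs in $\eta$. So at most $\nu$ of the $c_j$ and at most $\nu$ of these $e_k$ are nonzero.

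Put $e_0=-c_0$ and
\[
\lambda(f)=\sum_j\frac{c_j}{2\,j!}\Bigl(\sum_{z=\pm1}z^jf^{(j)}(z)-\chi_j\sum_{z=\pm1/2}z^jf^{(j)}(z)\Bigr)+\sum_{0\le2k\le h}e_k\frac{f^{(2k)}(0)}{(2k)!}.
\]
This functional vanishes on constants and on odd polynomials, and $\lambda(z^{2k})$ equals \eqref{eq:line}. It has at most $5\nu+1$ terms, and one of them has order $b$.

If \eqref{eq:line} vanished whenever $2k\le b+11\nu$, then Lemma \ref{lem:rolle} with $N=b+11\nu+1$ would give $11\nu+1<10\nu+2$. This is false. So \eqref{eq:line} is nonzero for some $k$ with $2k\le b+11\nu\le h$, and $\partial_k\eta$ detects $h-2k\ge a-11\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By Theorem \ref{thm:HS}, we only have to exclude that $L_B(\xi)=0$ and $\xi\notin\B$. In that case take $\eta\in\N_r$ as in Proposition \ref{prop:red}, and put $\sigma=\sigma(\xi)$. Every word of $\eta$ has a block of length at least $w/d$. So $\eta$ detects a size at least $w/d-1\ge11\cdot2^{d-1}\sigma$.

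Every block length in $\partial_{k_i}\cdots\partial_{k_1}\eta$ has the form $l-\sum_{p\in J}(2k_p+1)$, where $l$ is one of the sums counted by $\sigma$ and $J\subset\{1,\dots,i\}$. Thus at most $2^i\sigma$ distinct letters occur. Since $\sum_{i=0}^{r-2}11\cdot2^i\sigma<11\cdot2^{d-1}\sigma$, we can apply Proposition \ref{prop:step} successively for $i=0,\dots,r-2$. We obtain $\partial_{k_{r-1}}\cdots\partial_{k_1}\eta\ne0$, which contradicts $\eta\in\N_r$.

The last assertion holds because one index contributes at most $d(d+1)/2$ sums.
\end{proof}

\section{Proof of the second and third forms}\label{sec:second}

Let $\T$ be the unit circle, and give $\T^n$ its Haar probability measure. For a nonzero Laurent polynomial $P$, let $P_*$ be the coefficient of its lexicographically first monomial. Repeated use of Jensen's formula gives Mahler's inequality $\log|P_*|\le\int_{\T^n}\log|P|$. Consequently, if $|P|\le M$ on $\T^n$ and $|P|\le\theta M$ on a set of measure $\omega>0$, then
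\begin{equation}\label{eq:mahler}
|P_*|\le\theta^\omega M.
\end{equation}

\subsection{A functional equation for the shortest block}\label{sub:feq}

Let $\eta\in\N_{n+1}$ be indecomposable, where $n\ge1$. Let $j_0$ be the least size that it detects. The words of $\eta$ containing a smaller letter form a decomposable element. After deleting them, $\eta$ is still an indecomposable element of $\N_{n+1}$. We shall always make this deletion.

For $j\ge0$ and $1\le i\le n$, define a Laurent polynomial in $z=(z_1,\dots,z_n)$ by
\begin{equation}\label{eq:c}
c_{j,i}(z)=\sum_{m_1,\dots,m_n\ge0}\bigl\langle\eta,[Y_{m_1},\dots,Y_{m_{i-1}},[Y_j,Y_{m_i}],Y_{m_{i+1}},\dots,Y_{m_n}]\bigr\rangle\,z_1^{-m_1}\cdots z_n^{-m_n}.
\end{equation}
Then $c_{j,i}=0$ for $j<j_0$, and $c_{j_0,1}\ne0$. The map from $\eta$ to the array of all coefficients of all $c_{j,i}$ has an integer matrix. It multiplies the $\ell^1$-norm by at most $n2^n$.

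\begin{lem}\label{lem:feq}
Assume that $j_0\ge1$, that any two letters in a word of $\eta$ have total size at least $R$, and that $\partial_k\eta$ is decomposable for $2\le2k\le R$. Then
\begin{equation}\label{eq:E}
\sum_{i=1}^n\sum_{j=0}^{2k}\kappa_{k,j}\,z_i^{2k-j}c_{j,i}(z)=0\qquad(0\le2k\le R).
\end{equation}
\end{lem}

\begin{proof}
The case $k=0$ holds because $j_0\ge1$. Let $k\ge1$. A nonzero term of \eqref{eq:c} has $j+m_i\ge2k$, so no variable occurs in \eqref{eq:E} with a positive exponent. By \eqref{eq:delta}, the coefficient of $z_1^{-m_1}\cdots z_n^{-m_n}$ is $\langle\partial_k\eta,[Y_{m_1},\dots,Y_{m_n}]\rangle=0$.
\end{proof}

For any Laurent polynomials $c_{j,i}$ satisfying \eqref{eq:E}, put
\begin{equation}\label{eq:G}
F_i(t)=\sum_{0\le j\le R}c_{j,i}(z)\frac{t^j}{j!},\qquad
G(t)=\sum_{i=1}^n\sum_{\pm}\Bigl(e^{\pm z_it}F_i(\pm t)-e^{\pm z_it/2}F_i^-(\pm t/2)\Bigr),
\end{equation}
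where $F_i^-$ is the odd part of $F_i$. The function $G$ is even, and for $2k\le R$ its coefficient of $t^{2k}/(2k)!$ is twice the sum in \eqref{eq:E}. So $G$ has no terms of degree at most $R$.

Let $E\subset\T^n$ be the non-empty open set on which the $2n$ points $\pm z_i$ have mutual angular distances greater than $\pi/2n$. Put
\[
\gamma=\cos\frac\pi{8n}-\max\Bigl(\cos\frac{3\pi}{8n},\frac12\Bigr)>0,\qquad
\Phi(\tau)=\sum_{0\le j\le R}\max_i|c_{j,i}(z)|\,\frac{\tau^j}{j!}.
\]

\begin{lem}\label{lem:sector}
Assume \eqref{eq:E}. If $z\in E$, $|t|=\tau>0$ and $|\arg(z_it)|\le\pi/8n$, then
\[
|F_i(t)|\le4n\,e^{-\gamma\tau}\bigl(\Phi(\tau)+2^{-R}e^{2\tau}\Phi(2\tau)\bigr).
\]
\end{lem}

\begin{proof}
Each of the $4n$ terms of $G$ is majorized coefficientwise by $e^t\Phi(t)$. Since $G$ has only terms of degree greater than $R$, we get $|G(t)|\le4n\,2^{-R}e^{2\tau}\Phi(2\tau)$. The real part of $z_it$ is at least $\gamma\tau$, and it exceeds the real parts of all other exponents in \eqref{eq:G} by at least $\gamma\tau$. Now solve \eqref{eq:G} for the term $e^{z_it}F_i(t)$.
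\end{proof}

\subsection{Proof of the second form}

The operator $\partial_k$ has the denominator $4^k$, which is too large to be cleared in our induction. We therefore weaken integrality. For $K\ge1$ and $H\ge2$, say that a finite array of real numbers has \emph{type $(K,H)$} if it is a real linear combination of $K$ integer arrays of $\ell^1$-norm at most $H$. Such an array has at most $KH$ nonzero entries. Deleting entries preserves the type. We apply this notion to arrays of coefficients.

\begin{lem}\label{lem:type}
Choose $b=b(K)$ such that $H^b\ge(K+1)!\,H^K$ for all $H\ge2$.
\begin{enumerate}
\item An array of type $(K,H)$ has no nonzero entries $\theta_0,\dots,\theta_K$ with $|\theta_s|>H^b|\theta_{s-1}|$ for $1\le s\le K$.
\item Let $E\subset\T^n$ have positive measure. There is $B=B(K,E)$ such that every coefficient of a Laurent polynomial $P$ of type $(K,H)$ has absolute value at most $H^B\sup_E|P|$.
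\end{enumerate}
\end{lem}

\begin{proof}
(1) The entries are the values of one linear form on vectors in $\Z^K$ with coordinates bounded by $H$. By Cramer's rule, there is a nontrivial integer relation $\sum_sp_s\theta_s=0$ with $|p_s|\le K!\,H^K$. Under the stated inequalities, the last nonzero term would exceed the sum of the others in absolute value.

(2) Let $\omega$ be the measure of $E$, and normalize $P$ so that its largest coefficient has absolute value $1$. Put $\beta_0=0$ and $\beta_{s+1}=(\beta_s+b)/\omega+b+1$. By (1), for some $s\in\{1,3,\dots,2K-1\}$ no coefficient has its absolute value in $[H^{-\beta_{s+1}},H^{-\beta_s})$. Let $P_0$ consist of the terms whose coefficients have absolute value at least $H^{-\beta_s}$. Since $|P_0|\le H^b$ on $\T^n$, inequality \eqref{eq:mahler} gives $\sup_E|P_0|\ge H^{-(\beta_s+b)/\omega}$. On the other hand, $|P-P_0|\le H^{b-\beta_{s+1}}$, which is at most half of this bound. Hence $\sup_E|P|\ge H^{-\beta_{2K}}$.
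\end{proof}

Theorem \ref{thm:second} follows from Theorem \ref{thm:HS}, Proposition \ref{prop:red}, and the case $K=1$ of the next statement.

\begin{prop}\label{prop:long}
For $r,K\ge1$ there is a constant $C(r,K)>0$ with the following property. If $\eta\in\N_r$ has type $(K,H)$ and all its letters have size at least $C(r,K)\log H$, then $\eta$ is decomposable.
\end{prop}

\begin{proof}
We use induction on $r$, for all $K$ at once. The case $r=1$ is trivial. Let $r=n+1\ge2$, suppose that $\eta$ is indecomposable, and use the notation of Section \ref{sub:feq}. We shall reach a contradiction when $j_0/\log H$ is large in terms of $n$ and $K$.

Fix $0<\varepsilon\le1/2$ so small that $\varepsilon'=\varepsilon(2-\log\varepsilon)$ satisfies $C(n,2K)\varepsilon'\le1/4$. Let $2k\le(1+\varepsilon)j_0$. For $j_0\le j\le2k$, the number $p=2k-j$ is at most $\varepsilon j_0$, so
\[
\binom{2k}j\le\frac{(2j_0)^p}{p!}\le\varepsilon^{-p}e^{2\varepsilon j_0}\le e^{\varepsilon'j_0}.
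\]
Separating the two summands of $\kappa_{k,j}$, we see that $\partial_k\eta\in\N_n$ has type $(2K,2nHe^{\varepsilon'j_0})$. Its letters have size at least $j_0/2$. For large $j_0/\log H$, it is therefore decomposable by the induction hypothesis. By Lemma \ref{lem:feq}, the equations \eqref{eq:E} hold with $R=j_0+m$ for every real $m$ with $0<m\le\varepsilon j_0$.

Let $\mu(m)$ be the largest absolute value of a coefficient of the $c_{j,i}$ with $j\le j_0+m$. Then $\mu(0)>0$. The array of coefficients of the $c_{j,i}$ has type $(K,H_1)$ with $H_1=n2^nH$. So for $j\le j_0+m$ we have $|c_{j,i}|\le M$ on $\T^n$, where $M=KH_1\mu(m)$. It follows that $\Phi(\tau)\le2M\tau^{j_0}/j_0!$ whenever $\tau\le j_0/2$.

Take $z\in E$ and $\tau=m/4$, and consider the polynomial
\[
f(u)=\frac{j_0!}{(\tau u)^{j_0}}F_i(\tau u)=\sum_{0\le p\le m}c_{j_0+p,i}(z)\frac{j_0!\,\tau^p}{(j_0+p)!}u^p.
\]
On $\T$ it is bounded by $2M$. Since $2^{-m}e^{m/2}\le1$, Lemma \ref{lem:sector} bounds it by $16nMe^{-\gamma\tau}$ on an arc of measure $1/8n$. The Poisson kernel is at least $1/3$ on $|u|=1/2$. Hence $|f(u)|\le16nMe^{-\gamma'm}$ on that circle, where $\gamma'=\gamma/(96n)$. Cauchy's estimate gives
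\[
|c_{j_0+p,i}(z)|\le16nM(16j_0/m)^pe^{-\gamma'm}\qquad(z\in E,\ 0\le p\le m).
\]
By Lemma \ref{lem:type}(2), there is a constant $B'=B'(n,K)$ such that
\begin{equation}\label{eq:growth}
\mu(p)\le H_1^{B'}(16j_0/m)^pe^{-\gamma'm}\mu(m)
\end{equation}
for all real $p$ with $0\le p\le m$.

Choose constants $\varepsilon=\varepsilon_K>\dots>\varepsilon_1>\varepsilon_0=0$ with $\varepsilon_{s-1}\log(16/\varepsilon_s)\le\gamma'\varepsilon_s/2$. Then \eqref{eq:growth} gives
\[
\mu(\varepsilon_sj_0)\ge H_1^{-B'}e^{\gamma'\varepsilon_sj_0/2}\mu(\varepsilon_{s-1}j_0)\qquad(1\le s\le K).
\]
For large $j_0/\log H$, this contradicts Lemma \ref{lem:type}(1).
\end{proof}

\subsection{Proof of the third form}

To allow a shortest block of bounded length, we show that small integer solutions of \eqref{eq:E} satisfy a linear recurrence of bounded order. The idea is that of the P\'olya--Carlson theorem \cite{Ca}. We need a version in several variables of Fekete's theorem on small integer polynomials \cite{Fe}.

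\begin{lem}\label{lem:fekete}
Let $U\subset\T^N$ be a non-empty open set stable under complex conjugation. There is a nonzero polynomial $Q$ with integer coefficients such that $|Q|\le1/4$ on $\T^N\setminus U$.
\end{lem}

\begin{proof}
By Fej\'er's theorem, there is a real trigonometric polynomial $\phi$, invariant under conjugation and of mean zero, with $\phi\le-1$ outside $U$. Write $\phi=\operatorname{Re}\psi$, where $\psi$ has real coefficients and only lexicographically positive exponents. A suitable partial sum $W$ of the series $e^\psi$ has first term $1$ and satisfies $|W|\le1/2$ outside $U$.

For an integer $s\ge1$, let $J=\Z^N\cap[0,As)^N$. Fix the integer $A$, independently of $s$, so large that for at least half of the $a\in J$ all exponents of $z^aW^s$ lie in $J$. Take the polynomial $2^sz^aW^s$ for these $a$, and $z^a$ for the other $a\in J$. These polynomials are bounded by $1$ outside $U$. Their coefficient vectors in $\R^J$ form a triangular matrix with determinant at least $2^{s|J|/2}$.

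Their linear combinations with multipliers of absolute value at most $1/(4|J|)$ form a symmetric convex body of volume at least $(2^{s/2}/(2|J|))^{|J|}$. This exceeds $2^{|J|}$ for large $s$. Minkowski's theorem then provides $Q$.
\end{proof}

\begin{prop}\label{prop:rec}
For $n\ge1$ and $\beta>0$ there is a constant $L$ with the following property. Let $R\ge L$, and let $c_{j,i}$, for $0\le j\le R$ and $1\le i\le n$, be Laurent polynomials with integer coefficients which satisfy \eqref{eq:E} and are bounded by $R^\beta$ on $\T^n$. If all $c_{j,i}$ with $j<L$ vanish, then so do all $c_{j,i}$ with $j\le R/6$.
\end{prop}

\begin{proof}
All constants depend only on $n$ and $\beta$, and $R$ is assumed large. The letter $A$ denotes a constant greater than $1$ that may grow from line to line. In the first two steps we fix $i$ and write $c_j=c_{j,i}$. Let $S$ be the shift, $(Sc)_j=c_{j+1}$.

\emph{Step 1: a recurrence of order $O(\log R)$.} Apply Lemma \ref{lem:fekete} to
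\[
U=\{(u,z)\in\T\times E:\ |\arg(z_i/u)|<\pi/8n\}.
\]
We obtain $Q(u,z)$, of degree $q$ in $u$. Choose $\delta>0$ such that $|Q(\rho u,z)|\le1/2$ for $(u,z)\notin U$ and real $\rho$ with $|\rho-1|\le\delta$.

Let $m\ge1$ and $\max(1,2qm)\le j\le R/5$. Let $\rho$ be a positive random variable with density proportional to $\rho^je^{-j\rho}$. Its moments are $\mathbb E\rho^a=(j+a)!/(j!\,j^a)$. Cauchy's formula therefore gives
\[
(Q(S,z)^mc)_j=\frac{j!}{j^j}\int_\T F_i(j/u)\,u^j\,\mathbb E\bigl[Q(\rho u,z)^m\bigr]\,du,
\]
where $du$ is the Haar measure. For $z\in\T^n$ we estimate the integrand as follows.

We have $\mathbb E\rho^a\le2^a$ for $a\le j$, so $\mathbb E|Q(\rho u,z)|^{2m}\le A^{2m}$. For $(u,z)\in U$, Lemma \ref{lem:sector} and $\Phi(\tau)\le R^\beta e^\tau$ give $|F_i(j/u)|\le8nR^\beta e^{(1-\gamma)j}$, because $2^{-R}e^{3j}\le1$. For $(u,z)\notin U$, we use $|F_i(j/u)|\le R^\beta e^j$. By Chernoff's bound, the probability that $|\rho-1|>\delta$ decays exponentially in $j$. So the Cauchy--Schwarz inequality gives $\mathbb E|Q(\rho u,z)|^m\le2^{-m}+A^me^{-\gamma_1j}$ outside $U$, for some constant $0<\gamma_1\le\gamma$. Together with Stirling's formula, these bounds yield
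\[
|(Q(S,z)^mc)_j|\le AR^{\beta+1}\bigl(2^{-m}+A^me^{-\gamma_1j}\bigr)\qquad(z\in\T^n).
\]

Take $m=\lceil A_1\log R\rceil$ and $j\ge A_2m$, with large constants $A_1$ and $A_2$. Then the right side is less than $1$. A Laurent polynomial with integer coefficients and absolute value less than $1$ on $\T^n$ is zero. Hence $(Q(S,z)^mc)_j=0$ for $A_2m\le j\le R/5$.

\emph{Step 2: a recurrence of bounded order.} Let $P\in\Z[u,z]$ be the product of the distinct irreducible factors of $Q$ that involve $u$, other than $u$ itself. Then $Q^m$ divides $(uP)^{qm}$ in $\Q(z)[u]$. So there is $j_1=O(\log R)$ such that, for $j_1\le j\le R/6$, the sequence $c_j$ agrees with a two-sided sequence $\tilde c_j\in\Q(z)$ annihilated by $P(S)^{qm}$. Let $p\le qm$ be the least exponent with $P(S)^p\tilde c=0$. We claim that $p$ is bounded.

Suppose that $p\ge2$, and put $v=P(S)^{p-1}\tilde c$. This nonzero sequence is annihilated by $P(S)$, so $v_j\ne0$ for some $j$ with $|j-R/12|\le q$. For this $j$, the element $v_j$ is a Laurent polynomial with integer coefficients, bounded by $A^pR^\beta$ on $\T^n$.

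Fix a compact set $E'\subset\T^n$ of measure $\omega>0$ on which the leading coefficient, the constant coefficient and the discriminant of $P$ with respect to $u$ do not vanish. Specialize to $z\in E'$. For a root $\lambda$ of $P$, put $P_\lambda=P/(u-\lambda)$. On the range $j_1\le l\le R/6-qp$ we have
\[
(P_\lambda(S)^pc)_l=\lambda^l\varphi(l),\qquad|\lambda^l\varphi(l)|\le A^pR^\beta,
\]
for a polynomial $\varphi$ of degree less than $p$. Choose $h=\pm\lfloor R/(20p)\rfloor$ with the sign for which $|\lambda^h|\ge1$. Applying $(S-\lambda)^{p-1}$, and computing the top difference of $\varphi$ with step $h$, we get
\[
(P_\lambda(S)v)_j=\lambda^{j+p-1}h^{1-p}\sum_{a=0}^{p-1}(-1)^{p-1-a}\binom{p-1}a\varphi(j+ah).
\]
All the points $j+ah$ lie in the above range, and $|\lambda^j|\le|\lambda^{j+ah}|$. So this expression is bounded by $A^pR^\beta|h|^{1-p}$. Since $\sum_\lambda P_\lambda(u)/P_\lambda(\lambda)=1$, a bound of the same form holds for $v_j$, uniformly on $E'$. As $|h|\ge\sqrt R$, inequality \eqref{eq:mahler} gives
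\[
1\le A^pR^{\beta-\omega(p-1)/2}.
\]
For large $R$, this bounds $p$.

\emph{Step 3: the initial terms.} Now let $p$ and $q$ be common bounds for all $i$. Each $\tilde c_{\cdot,i}$ satisfies a linear recurrence of order at most $pq$, whose characteristic roots are nonzero and have multiplicity at most $p$. Replace $c_{j,i}$ by $\tilde c_{j,i}$ for all $j>R/6$. Over an algebraic closure of $\Q(z)$, the exponential generating series of the new sequence is
\[
\tilde F_i(t)=B_i(t)+\sum_{\lambda\ne0}B_{i,\lambda}(t)e^{\lambda t},\qquad B_i(t)=\sum_{0\le j\le R/6}(c_{j,i}-\tilde c_{j,i})\frac{t^j}{j!}.
\]
Here at most $q$ values of $\lambda$ occur, $\deg B_{i,\lambda}<p$, and $\deg B_i=O(\log R)$.

Form $\tilde G$ from the $\tilde F_i$ as in \eqref{eq:G}. It satisfies a linear differential equation with constant coefficients of order $O(\log R)$, and it has no terms of degree at most $R/6$. Hence $\tilde G=0$. The $4n$ exponents $\pm z_i,\pm z_i/2$ are distinct in $\Q(z)$. So the coefficient of $e^{z_it}$ in $\tilde G$ is $B_i$ plus a polynomial of degree less than $p$. It follows that $\deg B_i<p$, that is, $c_{j,i}=\tilde c_{j,i}$ for $p\le j\le R/6$.

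If $L\ge p+pq$, then $\tilde c_{\cdot,i}$ has $pq$ consecutive zeros and so vanishes identically. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
By Theorem \ref{thm:HS}, it suffices to exclude that $L_B(\xi)=0$ and $\xi\notin\B$ when $L$ is large. In that case Proposition \ref{prop:red} gives an indecomposable $\eta\in\N_{n+1}$, with $1\le n<d$. After scaling, it has integer coefficients and $\ell^1$-norm $O(w^\beta)$. Its blocks are sums of consecutive blocks of $\xi$. So each of its words has no block shorter than $L$ and at most one block shorter than $\sqrt w$. In the notation of Section \ref{sub:feq}, we have $j_0\ge L-1$, and Proposition \ref{prop:long} gives $j_0=O(\log w)$.

Put $R=w^{1/3}$ and let $2\le2k\le R$. In a nonzero term of $\partial_k\eta$, one of the two merged letters has size at most $2k$. It is therefore the only short letter of its word. Consequently all letters of $\partial_k\eta$ have size at least $\sqrt w-R-1$. Moreover, $\partial_k\eta$ has type $(2,H)$ with $\log H=O(R)$. By Proposition \ref{prop:long}, it is decomposable.

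Lemma \ref{lem:feq} now gives \eqref{eq:E}. The $c_{j,i}$ are bounded by $R^{3\beta+1}$ on $\T^n$ and vanish for $j<L-1$. By Proposition \ref{prop:rec}, they vanish for all $j\le R/6$. This contradicts $c_{j_0,1}\ne0$.
\end{proof}

\section{Remarks on the range of the converse}\label{sec:rem}

\subsection{Optimality of the hypotheses}

The failures of \eqref{eq:iff} already appear with three blocks.

\begin{prop}\label{prop:sharp}
There is a constant $c>0$ such that, for every large even $w$, the following exist.
\begin{enumerate}
\item A relation in $\X_{w,3}\setminus\B$ with fewer than $w$ terms.
\item An integral relation $\xi\in\X_{w,3}\setminus\B$ all of whose blocks have length at least $w/100$, and for which $w/100\ge c\log(2+\|\xi\|)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take \eqref{eq:hoffman} with $n=2$.

For (2), consider the words $x_{l_1}x_{l_2}x_{l_3}$ of weight $w$ with $w/100\le l_1<\min(l_2,l_3)$. They are dual to the brackets $[X_{l_1},X_{l_2},X_{l_3}]$, so no nonzero combination of them is decomposable. Their number is asymptotic to $(0.97w)^2/6$, and so exceeds $w^2/7$ for large $w$.

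A combination $\eta$ lies in $\N_3$ if $4^{k+k'}\partial_{k'}\partial_k\eta=0$ whenever $2k+2k'<w$. These are at most $w^2/8$ equations, with integer coefficients of size $e^{O(w)}$. Siegel's lemma gives a nonzero integer solution with $\|\eta\|=e^{O(w)}$.

By \cite[Theorem 3.3]{Br}, a linear combination of motivic multiple zeta values of weight $N\ge2$ that is killed by all $D_s$ with $s<N$ is a rational multiple of $\zeta^\m(N)$. For odd $N$, it is zero if $D_N$ kills it too. Together with Lemma \ref{lem:D}, this shows first that $\Lsh(\partial_k\eta)=0$ for all $k$, and then that $\Lsh(\eta)=a\,\Ibl(w+2)$ for some $a\in\Q$. The element $\xi=\eta-a\,x_{w+2}$ has the required properties.
\end{proof}

\subsection{What remains open}

The implication from $L_B(\xi)=0$ to $\xi\in\B$ is a statement about motivic values. For real multiple zeta values it would follow from the period conjecture, and we do not prove it. We make no claim that the dependence of our constants on $d$ is optimal.

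Theorem \ref{thm:dim} gives the order of $\dim(V(w^\alpha)/V_1)$, but not a basis. For $n=2$, the computations in \cite[Section 6.2]{HS} suggest that for large $\alpha$ and $w$ this space is spanned by the relations \eqref{eq:hoffman} and two exceptional relations. The order $w$ found here agrees with that prediction, but we do not prove the exact statement.

\end{document}
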